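\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\bF}{\mathbf F}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\dW}{d^{\times}W}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
{\large WAVE FUNCTIONS OF THE TWO-BOUNDARY TODA CHAIN\\
WITH MORSE AND P\"OSCHL--TELLER WALLS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain integral representations for the wave functions of the quantum $N$-particle Toda chain between two walls, each of exponential, Morse or P\"oschl--Teller type. Such a wall carries zero, one or two real parameters, called masses. We prove that the joint spectrum of the integrals of motion depends only on the collection of all masses, and not on their distribution between the walls. The wave functions of two chains with the same masses are related bijectively by an integral transformation with an explicit positive kernel. For a pair of masses with non-positive integer sum, the wave functions split into two families. If the sum is zero, one family comes from a chain with $N-1$ particles and the other from a chain with shifted masses. In particular, the spectrum of the $C^{(1)}_{N-1}$ chain is exactly the difference of two symmetry sectors of the $D^{(1)}_N$ chain.
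\end{abstract}

\section{Introduction}

The wave functions of a closed Toda chain are usually reached by an integral transformation from those of a simpler chain; for the periodic chain see \cite{PG,KL}. Iorgov and Shadura \cite{IS} applied this approach to Sklyanin's chain with boundary interaction \cite{Skl}. They found a Mellin--Barnes integral for the wave functions with one wall and expressed the two-wall functions through them, with a kernel built from solutions of a Baxter equation. Their walls are purely exponential. Their last transformation is formal, since its convergence depends on a conjectured quantization condition.

Two further kinds of wall preserve integrability: the Morse wall \cite{Skl} and the P\"oschl--Teller wall of Inozemtsev \cite{In,KJC}. The classical chains with these walls were studied in \cite{Kuz,KS}. In the quantum case, Gerasimov, Lebedev and Oblezin \cite{GLO} proposed elementary integral operators connecting Toda chains of different types. They checked the intertwining property for the quadratic Hamiltonians and conjectured it for the higher ones. Recently, Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2} obtained Gauss--Givental and Mellin--Barnes representations for the chain with a single Morse wall.

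In this paper, we treat two walls of any of the three kinds. Our transformations converge absolutely, intertwine all integrals of motion, and produce complete systems of wave functions. Theorem~1 shows that boundary parameters can be moved from one wall to the other without changing the joint spectrum. For example, a chain with two Morse walls is equivalent to a chain with one P\"oschl--Teller wall and one exponential wall. Theorem~2 decomposes the spectrum at resonant values of the parameters. It turns every wave function of the chain of \cite{IS} into a wave function of a longer chain with Morse walls, and identifies all the remaining wave functions of that chain. We know of no earlier proof of such relations for $N\ge2$.

Several ingredients are borrowed. Our elementary kernels are of the type introduced in \cite{GLO}. The local matrix identity behind them is the exchange relation between Toda and DST Lax operators, as in \cite{PG,KS,BDK1}. Deducing isospectrality from a Hilbert--Schmidt kernel is the method by which Ruijsenaars \cite{Ru} found the hidden $S_4$ symmetry of the Heun operator. The one-particle prototype of Theorem~2 is Razavy's quasi-exactly solvable potential \cite{Ra}. What we add is a kernel exchanging two masses, the injectivity of the transformations for every $N$, and the exact decomposition at resonance. We do not prove the quantization condition conjectured in \cite{IS}, and we do not use it.

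\section{Integrals of motion of the Toda chain with two walls}

We set $\hbar=1$ and fix $g>0$. A \emph{wall} is an unordered list $A$ of at most two real numbers, its \emph{masses}. The exponential, Morse and P\"oschl--Teller potentials are
\begin{gather*}
V_\varnothing(q)=ge^{-q},\qquad
V_a(q)=\tfrac{g^2}{4}e^{-2q}+g(a-\hf)e^{-q},\\
V_{a,b}(q)=\frac{(a+b-1)^2-\frac14}{4\sinh^2(q/2)}-\frac{(a-b)^2-\frac14}{4\cosh^2(q/2)} .
\end{gather*}
Put $x_A(q)=e^q$, $q\in\mathbb R$, in the first two cases and $x_A(q)=\frac g2\cosh q$, $q>0$, in the third. The chain $\Cc_N(A|B)$ has the Hamiltonian
\begin{equation}\label{H}
H=-\sum_{k=1}^N\pa_{q_k}^2+2\sum_{k=1}^{N-1}\xi_k\zeta_{k+1}+V_A(q_1)+V_B(-q_N),
\end{equation}
where $\xi_1=x_A(q_1)$, $\zeta_N=x_B(-q_N)$, and otherwise $\xi_k=e^{q_k}$, $\zeta_k=e^{-q_k}$. We take $N\ge2$, and allow $N=1$ if there is no P\"oschl--Teller wall. A chain is \emph{admissible} if $a+b>0$ for each of its P\"oschl--Teller walls. All chains below are admissible.

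Unequal strengths of the two walls can be made equal by a translation. In the notation of \cite{IS}, the potential $-2\alpha e^{-q}+\beta e^{-2q}$ with $\beta>0$ has mass $\hf-\alpha/\sqrt\beta$. The chain solved there is $\Cc_N(\varnothing|\varnothing)$ with $g^2=4\alpha_1\alpha_N$.

We use the Toda Lax operator, with $X=e^q$, and two DST Lax operators:
\[
L=\mat{\nu-X\pa_X}{1/X}{X}{0},\quad
L^-_b=\mat{\nu-b-s\pa_s}{-\pa_s}{s}{1},\quad
L^+_c=\mat{\nu+c+r\pa_r}{r}{-\pa_r}{-1}.
\]
Each satisfies the $RLL$ relation with $R(\nu)=1-P/\nu$, where $P$ is the permutation matrix. Let $\sigma={\rm diag}(\ep_1,\ep_2)={\rm diag}(1,-1)$. For a product $T$ of $n$ Lax operators, we write
\[
\check T(\nu)=(-1)^n\sigma T(-\nu)\sigma .
\]
For any wall, put $\delta_A=\frac g2\prod_{m\in A}(m-\hf)$. For a wall with at most one mass, put
\[
K_A(\nu)=\mat{\nu+\hf}{-\delta_A}{\delta_A}{-\gamma_A^2(\nu+\hf)},\qquad
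\gamma_\varnothing=0,\quad\gamma_a=\tfrac g2 .
\]
Note that $\sigma K_A^t\sigma=K_A$. The transfer matrix is
\begin{equation}\label{t}
t(\nu)=(-1)^{N-1}\sum_{i,j,k,l}K_B(-\nu)_{ji}\,K_A(\nu)_{kl}\,T_{ik}(\nu)\,T_{jl}(-\nu),
\qquad T=L_N\cdots L_1 .
\end{equation}
Here $L_k=L(\nu;X_k)$, with one possible modification at each end. We may replace $L_1$ by $L_b^-$, which adds the mass $b$ to the left wall; we then denote this wall by $(A;b)$. In the same way, replacing $L_N$ by $L^+_c$ gives the right wall $(B;c)$. Formula (\ref{t}) is Sklyanin's transfer matrix in the variable $\nu={\rm i}u$. By his theorem \cite{Skl}, the operators $t(\nu)$ commute, and $t(\nu)=t(-\nu)$.

To identify the chain, we multiply out $LK_AL^t(-\nu)$ and $L^-_bK_A(L^-_b)^t(-\nu)$. With $\eta=\nu+\hf$, both products have the form
\begin{equation}\label{U}
U(\nu)=\mat{\eta(h-\nu^2)}{\eta\big((\nu-\hf)s-Z\big)+\delta}
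{-\eta\big((\nu-\hf)s+Z\big)-\delta}{\eta p},\qquad Z=\hf[h,s],
\end{equation}
where $\delta$ is the constant attached to the full list of masses. In the first case, $s=e^q$, $p=s^2$ and $h=\pa_q^2-V_A$. In the second case, $s>\gamma_A$, $p=s^2-\gamma_A^2$ and
\begin{gather*}
h=p\,\pa_s^2+\big((2b+1)s+2\delta_A\big)\pa_s+b^2=\rho^{-1}\pa_s\,p\rho\,\pa_s+b^2,\\
\rho_{\varnothing;b}=s^{2b-1}e^{-g/s},\qquad
\rho_{a;b}=(s-\tfrac g2)^{a+b-1}(s+\tfrac g2)^{b-a}.
\end{gather*}
The substitution $s=x_{A\cup b}(q)$ and conjugation by $(\rho\,ds/dq)^{1/2}$ turn this $h$ into $\pa_q^2-V_{A\cup b}$. Thus, up to conjugation, $U$ depends only on the wall. In particular, $(\varnothing;b)$ is the Morse wall $b$, and $(a;b)$ and $(b;a)$ are the same P\"oschl--Teller wall.

We have $L^t(\nu;X)=\check L(\nu;1/X)$ and $(L_c^+)^t=\check L_c^-$. Hence the reflection $q_k\to-q_{N+1-k}$ interchanges the two walls and preserves $t(\nu)$. For $N\ge 2$, the same identities give
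\begin{equation}\label{tU}
t(\nu)=(-1)^{N-1}\sum_{i,j}\ep_i\ep_j\,U^{\rm right}_{ij}(-\nu)
\big[T_\circ(\nu)U^{\rm left}(\nu)T_\circ^t(-\nu)\big]_{ij},\qquad T_\circ=L_{N-1}\cdots L_2 .
\end{equation}
Expanding at $\nu=\infty$ and evaluating at $\nu=-\hf$, we get, for the chain $\Cc_N(A|B)$,
\[
t(\nu)=(\nu^2-\tfrac14)\big(\nu^{2N}+H_1\nu^{2N-2}+\dots+H_N\big)+2\delta_A\delta_B,\qquad H_1=H .
\]

\section{Wave functions and kernel functions}

The Hilbert space of a chain is $\Hc=L^2(d\mu)$. The measure is the product of $dX/X$ over the Toda sites and of $\rho\,ds$, $\rho\,dr$ over the DST sites. Let $\omega$ be the product of the factors $e^{-g/2s}$, $e^{-g/2r}$ over the walls written as $(\varnothing;\cdot)$, with $\omega=1$ if there are none.

We denote by $\Sc$ the space of smooth functions $f$ such that $\omega\,m\,\pa^\alpha f$ is bounded for every derivative $\pa^\alpha$ and every Laurent monomial $m$. At a P\"oschl--Teller wall, smoothness includes the endpoint $g/2$. In the variable $q$, this is the boundary condition $q^{a+b-1/2}\times$(smooth even function). The space $\Sc$ is dense in $\Hc$, is invariant under the entries of $T$, and is respected by the conjugations of Section~2. We use the same definition for functions of several sets of variables.

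For real $\nu$, the operator $t(\nu)$ is symmetric on $\Sc$. Indeed, $h$ is symmetric and $Z$ is antisymmetric, because admissibility makes $p\rho$ vanish at $s=g/2$. Thus $U_{ij}^\dagger=\ep_i\ep_jU_{ji}$. For a Toda site, $L_{ij}^\dagger=\check L_{ij}$, so this property survives the passage $U\to LUL^t(-\nu)$. The claim now follows from (\ref{tU}), or from (\ref{t}) if $N=1$.

A \emph{wave function} is a nonzero $\Phi\in\Sc$ with $t(\nu)\Phi=\Lambda(\nu)\Phi$ for all $\nu$. Let $E_\Lambda$ be the corresponding eigenspace. We call a chain \emph{complete} if its wave functions span a dense subspace of $\Hc$. In that case, all $H_k$ are essentially self-adjoint on $\Sc$, and their joint spectrum $\Spec\Cc$ is the list of the polynomials $\Lambda$ with multiplicities. Appendix~A recalls why $\dim E_\Lambda<\infty$ and why a chain without P\"oschl--Teller walls is complete.

\medskip\noindent{\bf Lemma.} {\it Let $\Cc$ and $\Cc'$ be built with the same matrices $K_A$, $K_B$, and let a real function $F(x,x')\in\Sc$ satisfy
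\begin{equation}\label{ker}
T(\nu)F=\psi(\nu)\,\check T'(\nu)F .
\end{equation}
Suppose that either $N'=N$ and $\psi=\varphi=1$, or $N'=N-1$, $\psi=\nu-b$ and $\varphi=\nu^2-b^2$. Let $\bF:\Hc'\to\Hc$ be the integral operator with kernel $F$. Then the closure $\mathcal R$ of its range has an orthonormal basis of wave functions belonging to the range. If $\bF$ is injective, then $\Cc'$ is complete and $\bF$ maps $E'_\Lambda$ bijectively onto $E_{\varphi\Lambda}\cap\mathcal R$.}

\medskip\noindent{\bf Proof.} Operators in $x$ commute with operators in $x'$. Hence
\begin{equation}\label{TT}
T_{ik}(\nu)T_{jl}(-\nu)F=\psi(\nu)\psi(-\nu)\,\ep_i\ep_j\ep_k\ep_l\,T'_{jl}(\nu)T'_{ik}(-\nu)F .
\end{equation}
We insert this into (\ref{t}) and use $\sigma K^t\sigma=K$ to get $tF=\varphi\,t'F$. Since $F\in\Sc$, the operator $\bF$ is Hilbert--Schmidt, $\bF\Hc'\subset\Sc$ and $\bF^*\Hc\subset\Sc'$. By the symmetry of $t$ and $t'$, we have $t\bF=\varphi\,\bF t'$ on $\Sc'$ and $\bF^*t=\varphi\,t'\bF^*$ on $\Sc$.

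Thus $t'$ commutes with $\bF^*\bF$ on $\Sc'$. Each eigenspace of $\bF^*\bF$ with nonzero eigenvalue is finite-dimensional, lies in $\Sc'$ and is invariant under the commuting symmetric operators $H'_k$. Diagonalizing them gives an orthonormal basis $\Phi'_j$ of $(\ker\bF)^\perp$ consisting of wave functions. The functions $\bF\Phi_j'$ are orthogonal wave functions with eigenvalues $\varphi\Lambda_j$, and they span $\mathcal R$. All assertions follow. \hfill$\Box$

\section{Wave functions for chains with the same masses}

We introduce two positive kernels, for walls $A$, $B$ with at most one mass each. The first \emph{transfers} the mass $b$. It connects $\Cc_N(A;b\,|B)$, with variables $(s,X_2,\dots,X_N)$, to $\Cc_N(A|B;b)$, with variables $(W_1,\dots,W_{N-1},r)$:
\begin{equation}\label{Ftr}
F^{\rm tr}=\Big(\frac{X_2\cdots X_N}{W_1\cdots W_{N-1}}\Big)^{b}
\exp\Big(-\frac s{W_1}-\frac{W_1}{X_2}-\frac{X_2}{W_2}-\dots-\frac{W_{N-1}}{X_N}-X_Nr\Big).
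\end{equation}
The second \emph{exchanges} the masses $b$ and $c$. It connects $\Cc_N(A;b\,|B;c)$, with variables $x=(s,X_2,\dots,X_{N-1},r)$, to $\Cc_N(A;c\,|B;b)$, with variables $x'$. For $\tau\ge0$, let
\[
P_b(x;W,\tau)=\Big(\frac{X_2\cdots X_{N-1}}{W_1\cdots W_{N-1}}\Big)^{b}
\exp\Big(-\frac s{W_1}-\frac{W_1}{X_2}-\dots-\frac{X_{N-1}}{W_{N-1}}-(W_{N-1}+\tau)r\Big),
\]
where $X_1=s$, and let $\dW=\prod_k dW_k/W_k$. Then
\begin{equation}\label{Fex}
F^{\rm ex}=(r+r')^{-b-c}\int P_b(x;W,0)\,P_c(x';W,0)\,\dW .
\end{equation}
The integral factorizes. With $X_N=1/r$ and $y_k=(X_k+X_k')(1/X_{k+1}+1/X'_{k+1})$, we have
\[
F^{\rm ex}=\prod_{k=1}^{N-1}2\,y_k^{-(b+c)/2}{\sf K}_{b+c}(2\sqrt{y_k})
\prod_{k=2}^{N-1}\frac{(X_k+X'_k)^{b+c}}{X_k^{\,c}\,X_k'^{\,b}},
\]
where ${\sf K}$ is the Macdonald function.

\medskip\noindent{\bf Theorem 1.} {\it Let $\Cc$ and $\Cc'$ be admissible chains with the same $N\ge2$, the same $g$ and the same masses, counted with multiplicity. Suppose that they are neither equal nor mirror images of each other. Then both are complete, and
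\[
\Spec\Cc=\Spec\Cc' .
\]
After a reflection of the chains if necessary, the transformation
\[
\Phi(x)=\int F(x,x')\,\Phi'(x')\,d\mu'(x'),
\]
with $F$ given by (\ref{Ftr}), its transpose, or (\ref{Fex}), is a bijection $E'_\Lambda\to E_\Lambda$ for every $\Lambda$.}

\medskip
The proof uses an auxiliary monodromy matrix, which acts on functions of $(W,\tau)$:
\[
\Tc_{b,c}=S_{b,c}\,\check L(W_{N-1})\cdots\check L(W_1),\qquad
S_{b,c}=\mat{\nu+c+\tau\pa_\tau}{-\tau\pa_\tau^2-(b+c)\pa_\tau}{\tau}{\nu-b-\tau\pa_\tau}.
\]
Write $T^{b,c}=L^+_cT_\circ L^-_b$ and $\langle\phi,\chi\rangle_\beta=\int\!\!\int_0^\infty\phi\chi\,\tau^{\beta-1}d\tau\,\dW$. For these variables, the definition of $\Sc$ includes smoothness at $\tau=0$ and uses only non-negative powers of $\tau$. In Appendix~B, we prove the entrywise identities
\begin{align}
TF^{\rm tr}&=\check T'F^{\rm tr},\label{a1}\\
T^{b,c}P_b&=\Tc_{b,c}P_b,\label{a2}\\
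\langle\Tc_{b,c}\phi,\chi\rangle_{b+c}&=\langle\phi,\check\Tc_{c,b}\chi\rangle_{b+c}
&&\text{if } b+c>0,\label{a3}\\
\langle\Tc_{b,c}\phi,\chi\rangle_{1}&=\langle\phi,\check\Tc_{1-b,1-c}\chi\rangle_{1}
&&\text{if }\phi|_{\tau=0}=0,\label{a4}
\end{align}
where $\phi,\chi\in\Sc$. In Appendix~A, we show that $F^{\rm tr}$, $P_b$ and $F^{\rm ex}$ belong to $\Sc$, and we prove a uniqueness Proposition for kernels of this form.

\medskip\noindent{\bf Proof of Theorem 1.}
\emph{Transfer.} By the Proposition, read from either end of the exponent in (\ref{Ftr}), both $\bF^{\rm tr}$ and its adjoint are injective. By (\ref{a1}) and the Lemma, the conclusions of the theorem hold for every admissible pair $\Cc_N(A;b\,|B)$, $\Cc_N(A|B;b)$.

\emph{Exchange.} For $b+c>0$, we have
\begin{equation}\label{Fex2}
\Gamma(b+c)\,F^{\rm ex}=\langle P_b(x;\cdot),P_c(x';\cdot)\rangle_{b+c}.
\end{equation}
By (\ref{a2}) and (\ref{a3}), it follows that
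\begin{equation}\label{a5}
T^{b,c}F^{\rm ex}=\check T'^{\,c,b}F^{\rm ex}.
\end{equation}
Both sides are entire in $c$, so (\ref{a5}) holds for all real $b$, $c$. For $f\in\Hc$, put
\[
\tilde f(W,\tau)=\int P_b(x;W,\tau)f(x)\,d\mu(x).
\]
Let $b+c>0$. If $(\bF^{\rm ex})^*f=0$, then $\langle\tilde f,P_c(x';\cdot)\rangle_{b+c}=0$ for all $x'$. The Proposition for the sequence $s',W_1,X'_2,\dots,W_{N-1},r',\tau$ gives $\tilde f=0$. Applied to the sequence $\tau,r,W_{N-1},\dots,W_1,s$, it gives $f=0$. The same argument shows that $\bF^{\rm ex}$ is injective. By the Lemma, the conclusions hold for every admissible pair $\Cc_N(A;b\,|B;c)$, $\Cc_N(A;c\,|B;b)$ with $b+c>0$.

\emph{The possible pairs.} Up to reflections, there are three cases.

With two masses, the chains are $(a,b\,|\varnothing)$ and $(a|b)$, related by the transfer of $b$.

With three masses, they are $(a,b\,|c)$ and $(b\,|a,c)$, related by the transfer of $a$.

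With four masses, they are $(a,b\,|d,c)$ and $(a,c\,|d,b)$. Admissibility gives $(b+c)+(a+d)>0$. If $b+c>0$, we exchange $b$ and $c$. Otherwise $a+d>0$, and exchanging $a$ and $d$ gives the mirror image of the second chain. \hfill$\Box$

\medskip
We give two examples. The chain with two Morse walls and $\alpha_1/\sqrt{\beta_1}+\alpha_N/\sqrt{\beta_N}<1$ is equivalent to $\Cc_N(a,b\,|\varnothing)$, where $a$ and $b$ are its masses.

Next, $V_{0,1/2}=V_{1,1/2}=0$, and these two walls impose the Neumann and the Dirichlet condition, respectively. They describe the sectors of a chain with a $D$-type end that are even and odd in $q_1$. Hence the spectrum of the $B_N^{(1)}$ chain is the union of the spectra of the Morse chains $\Cc_N(0|\hf)$ and $\Cc_N(1|\hf)$.

\section{Wave functions for resonant chains}

Now let $b+c=-n$, where $n\ge0$ is an integer. For two Morse walls, this means $\alpha_1/\sqrt{\beta_1}+\alpha_N/\sqrt{\beta_N}=n+1$. The differential operator
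\[
\Dc_b=(-\pa_r,\,-1)\;T_\circ(b)\binom{-\pa_s}{1}
\]
is of first order in each variable. It satisfies (Appendix~B)
\begin{equation}\label{a6}
\Dc_bP_b=\tau P_{b+1}.
\end{equation}
We regard $\Dc=\Dc_{b+n}\cdots\Dc_b$ as an operator from functions of $\Cc$ to functions of $\Cc''$, where
\[
\Cc=\Cc_N(A;b\,|B;c),\qquad\Cc''=\Cc_N(A;b+n+1\,|B;c+n+1).
\]
Since $\rho_{A;b+1}=p\,\rho_{A;b}$, integration by parts produces no boundary terms. It gives a differential operator $\Dc^\dagger:\Sc''\to\Sc$ adjoint to $\Dc$.

\medskip\noindent{\bf Theorem 2.} {\it Let $N\ge2$ and $b+c=-n$. Let $A$ and $B$ have at most one mass each, and suppose that every such mass $m$ satisfies $m+b>0$ and $m+c>0$. Then $\Cc$ is complete, and $\Hc=\Hc_0\oplus\Hc_1$, where both summands are spanned by wave functions and have the following description.

(i) The operator $\Dc^\dagger$ maps $E''_\Lambda$ bijectively onto $E_\Lambda\cap\Hc_1$ for every $\Lambda$.

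(ii) Every wave function in $\Hc_0$ has the form
\[
\Phi(x)=\sum_{k=0}^n r^k\int P_b(x;W,0)\,\phi_k(W)\,\dW,\qquad\phi_k\in\Sc .
\]

(iii) For $n=0$, the map $\phi_0\mapsto\Phi$ in (ii) is a bijection from the wave functions of $\Cc_{N-1}(A|B)$ onto the wave functions in $\Hc_0$. It multiplies the eigenvalue $\Lambda$ by $\nu^2-b^2$, and so lowers the energy by $b^2$. Thus
\begin{equation}\label{split}
\Spec\Cc_N(A;b\,|B;-b)=\Spec\Cc_N(A;1+b\,|B;1-b)\ \sqcup\ (\nu^2-b^2)\Spec\Cc_{N-1}(A|B).
\end{equation}}

\noindent{\bf Proof.} \emph{Completeness.} If $A=B=\varnothing$, there is no P\"oschl--Teller wall. If $A\cup B$ consists of one mass, we transfer that mass to the other wall. If $A=\{a\}$ and $B=\{d\}$, then $a+d>n\ge0$, and we exchange $a$ and $d$. The hypothesis makes the resulting chain admissible, so $\Cc$ is complete by the proof of Theorem~1.

\emph{The splitting and (ii).} The chain $\Cc_N(A;c\,|B;b)$ is admissible, so the Lemma applies to (\ref{a5}). Let $\Hc_0$ be the closure of the range of $\bF^{\rm ex}$, and let $\Hc_1=\ker(\bF^{\rm ex})^*$. By the Lemma, $\Hc_0$ has a basis of wave functions lying in the range. Hence
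\[
E_\Lambda=(E_\Lambda\cap\Hc_0)\oplus(E_\Lambda\cap\Hc_1).
\]
Expanding the factor $(r+r')^n$ in (\ref{Fex}) gives (ii). Also,
\[
(\bF^{\rm ex})^*f=\int P_c(x';W,0)\,\big[(r'-\pa_\tau)^n\tilde f\,\big](W,0)\,\dW .
\]
For each fixed $r'$, the Proposition shows that this vanishes only if the bracket does. Therefore
\begin{equation}\label{H1}
\Hc_1=\{f:\ \tilde f(W,\tau)=O(\tau^{n+1})\text{ as }\tau\to0\}.
\end{equation}

\emph{Proof of (iii).} At $\tau=0$ and $c=-b$, the matrix $S_{b,c}$ reduces to the scalar $\nu-b$. So (\ref{a2}) is the relation (\ref{ker}) for the kernel $P_b(x;W,0)$, with $\psi=\nu-b$ and the second chain $\Cc_{N-1}(A|B)$. The integral operator is injective by the Proposition. By (\ref{H1}), the closure of its range is $\Hc_0$. The Lemma gives the bijection, and (\ref{split}) will follow from (i).

\emph{Proof of (i).} The chain $\Cc'=\Cc_N(A;1-b\,|B;1-c)$ is admissible, because $1-b=c+n+1$ and $1-c=b+n+1$. It is obtained from $\Cc''$ by exchanging two masses with sum $n+2>0$. Hence $\dim E'_\Lambda=\dim E''_\Lambda$. Define $G:\Hc\to\Sc'$ by
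\[
(Gf)(x')=\langle\tilde f,P_{1-b}(x';\cdot)\rangle_1 .
\]
Two applications of the Proposition, as in the proof of Theorem~1, show that $G$ is injective.

The functions $\phi=O(\tau^{n+1})$ form a subspace invariant under the entries of $\Tc_{b,c}$, since
\[
\big(\tau\pa_\tau^2+(b+c)\pa_\tau\big)\tau^{n+1}=0 .
\]
For $f\in\Sc\cap\Hc_1$, the symmetry of $t$ and (\ref{a2}) express $\widetilde{tf}$ as a quadratic expression in the entries of $\Tc_{b,c}$ applied to $\tilde f$. By (\ref{H1}) and this invariance, we may use (\ref{a4}) twice to move both factors onto $P_{1-b}$. We then apply (\ref{a2}) for $\Cc'$ and contract with the $K$-matrices as after (\ref{TT}). The result is
\begin{equation}\label{G}
Gtf=t'Gf,\qquad f\in\Sc\cap\Hc_1 .
\end{equation}
Consequently, $\dim(E_\Lambda\cap\Hc_1)\le\dim E'_\Lambda$.

Conversely, let $\Phi''\in E''_\Lambda$ and $f=\Dc^\dagger\Phi''$. By (\ref{a6}),
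\[
\tilde f(W,\tau)=\tau^{n+1}\int P_{b+n+1}(x;W,\tau)\,\Phi''(x)\,d\mu''(x),
\]
so $f\in\Sc\cap\Hc_1$. By (\ref{Fex2}), $Gf$ is $\Gamma(n+2)$ times the exchange transform of $\Phi''$ from $\Cc''$ to $\Cc'$. It therefore lies in $E'_\Lambda$ and vanishes only if $\Phi''=0$. Now (\ref{G}) gives $G(t-\Lambda)f=0$, whence $tf=\Lambda f$. Thus $\Dc^\dagger$ embeds $E''_\Lambda$ into $E_\Lambda\cap\Hc_1$, and the dimension bound shows that it is onto. \hfill$\Box$

\medskip
For $A=B=\varnothing$, the number $b$ is arbitrary. Every wave function of the $(N-1)$-particle chain of \cite{IS} then yields, by an $(N-1)$-fold integral, a wave function of a chain with $\beta_1\beta_N\neq0$. Moreover, (\ref{split}) expresses the spectrum of the chain of \cite{IS} as the difference of two Morse spectra.

The case $A=B=\{\hf\}$, $b=c=0$ involves only the usual affine Toda chains:
\begin{align*}
H_D&=-\sum_{k=1}^N\pa_{q_k}^2+g\cosh q_1\,e^{-q_2}+2\sum_{k=2}^{N-2}e^{q_k-q_{k+1}}+g\,e^{q_{N-1}}\cosh q_N,\\
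H_C&=-\sum_{k=1}^{N-1}\pa_{q_k}^2+\tfrac{g^2}4e^{-2q_1}+2\sum_{k=1}^{N-2}e^{q_k-q_{k+1}}+\tfrac{g^2}4e^{2q_{N-1}} .
\end{align*}
For $N\ge4$, these are the chains $D_N^{(1)}$ on $L^2(\mathbb R^N)$ and $C^{(1)}_{N-1}$ on $L^2(\mathbb R^{N-1})$. Label the sectors of $H_D$ by the parities in $q_1$ and $q_N$.

\medskip\noindent{\bf Corollary.} {\it With multiplicities,
\[
\Spec H_D^{++}=\Spec H_D^{--}\sqcup\Spec H_C .
\]
If $\Pi$ is the reflection $q_1\to-q_1$, then ${\rm Tr}\,\Pi e^{-\theta H_D}={\rm Tr}\,e^{-\theta H_C}$ for all $\theta>0$.}

\medskip
The first formula is (\ref{split}). The second follows because the sectors $+-$ and $-+$ are mirror images.

The analogous statement for $N=2$ can be checked directly. The potential is then $\frac{g^2}2\cosh q_1\cosh q_2$. In the variables $(q_1\pm q_2)/2$, the Hamiltonian is a sum of two copies of $\hf H_C$. The operator $\Pi$ interchanges the copies and reflects both, which gives the trace formula.

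\section*{Appendix A: Estimates and a uniqueness property}

\noindent{\it Decay of the kernels.} Write $\omega P_b$ as a product of powers of the variables and $e^{-\Ec}$. Each of the quantities
\[
\frac1s,\quad\frac s{W_1},\quad\frac{W_1}{X_2},\quad\dots,\quad W_{N-1}r,\quad\frac1r,\quad\tau r
\]
is at most ${\rm const}\cdot(1+\Ec)$. For $1/s$, this holds either because $s\ge g/2$ or because $\Ec$ contains $g/2s$; the same applies to $1/r$. Multiplying consecutive quantities, starting from either end, bounds every variable, and every inverse variable except $1/\tau$, by a polynomial in $\Ec$. Each derivative of $P_b$ is $P_b$ times a Laurent polynomial with no negative powers of $\tau$. Hence $P_b\in\Sc$.

The same argument applies to $F^{\rm tr}$. It also gives $F^{\rm ex}\in\Sc$, because $(r+r')^{-b-c}$ and its derivatives are bounded by Laurent polynomials. In particular, all integrals in the paper converge absolutely and can be differentiated under the integral sign.

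\medskip\noindent{\bf Proposition.} {\it Consider a sequence of positive variables $y_1,z_1,y_2,z_2,\dots,y_n,z_n$. Let $\Ec$ be a sum of $2n-1$ terms, one term $y^{\pm1}z^{\pm1}$ for each pair of neighbours. Suppose that $\int e^{-\Ec(y,z)}\phi(z)\,dz$ converges absolutely and vanishes for all rational points $y$ of an open box. Then $\phi=0$ almost everywhere.}

\medskip\noindent{\bf Proof.} The variable $y_1$ occurs only in the term $y_1^{\pm1}z_1^{\pm1}$. Fix rational $y_2,\dots,y_n$. The integral is then a Laplace transform in $z_1^{\pm1}$, which converges absolutely and vanishes on an interval. By the uniqueness theorem for the Laplace transform, the integral over $z_2,\dots,z_n$ vanishes for almost all $z_1$. For $n=1$, this is the assertion.

For $n>1$, there are only countably many choices of $y_2,\dots,y_n$, so a single null set of values of $z_1$ serves for all of them. Outside this set, we cancel the nonzero factor coming from the pair $z_1,y_2$. Then $\phi(z_1,\cdot)$ satisfies the hypothesis with $n-1$ in place of $n$, and induction completes the proof. \hfill$\Box$

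\medskip
In the applications, the power factors and the weights are absorbed into $\phi$, which is extended by zero outside its domain.

\medskip\noindent{\it Finite multiplicities and completeness.} The interaction term in (\ref{H}), together with the exponential and Morse potentials, is bounded below and tends to $+\infty$ at infinity. This follows from the same multiplication of consecutive ratios. At a P\"oschl--Teller wall, the quadratic form of $-h+b^2$ is the Dirichlet integral in $q$ with a weight comparable to $q^{d-1}$ near $q=0$, where $d=2(a+b)>0$. The Cauchy--Schwarz inequality gives
\begin{gather*}
\int_0^\varepsilon|f|^2q^{d-1}dq\le c(\varepsilon)\int_0^1(|f|^2+|f'|^2)\,q^{d-1}dq,\\
c(\varepsilon)={\rm const}\int_0^\varepsilon q^{d-1}\Big(1+\int_q^1y^{1-d}dy\Big)dq\to0 .
\end{gather*}
So a set of normalized functions of bounded energy has uniformly small mass near the walls and near infinity. By Rellich's theorem it is precompact, and therefore $\dim E_\Lambda<\infty$.

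Without P\"oschl--Teller walls, $H$ is a Schr\"odinger operator on $\mathbb R^N$ with a smooth potential tending to $+\infty$. It has compact resolvent, and its eigenfunctions decay faster than any exponential \cite[Sect.~XIII.14]{RS}. The derivatives of the potential grow at most exponentially, so interior elliptic estimates put the eigenfunctions in $\Sc$. Diagonalizing the $H_k$ in each eigenspace of $H$ proves completeness.

\section*{Appendix B: Formulas for the action of the monodromy matrix on the kernels}

Let $F$ be $F^{\rm tr}$ or $P_b$. The logarithmic derivative of $F$ in a variable of one chain involves no other variable of that chain. Hence a product of Lax operators acts on $F$ as the product of the numerical matrices by which its factors act. Put $\lambda=\nu-b$ and
\[
M(X,w)=\mat{\lambda+Xw}{w}{X}{1},\qquad w_k=\frac1{W_k},
\]
with $X_1=s$ and, for $F^{\rm tr}$, $w_N=r$. Then $L_b^-$ acts as $M(s,w_1)$, and the Toda operators act as
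\begin{gather*}
L(X_{k+1})\to\mat{\lambda-W_k/X_{k+1}+X_{k+1}w_{k+1}}{1/X_{k+1}}{X_{k+1}}{0},\\
\check L(W_k)\to\mat{\lambda+X_kw_k-W_k/X_{k+1}}{w_k}{W_k}{0}.
\end{gather*}
These numerical matrices satisfy
\begin{equation}\label{LM}
L(X_{k+1})\,M(X_k,w_k)=M(X_{k+1},w_{k+1})\,\check L(W_k).
\end{equation}
Indeed, with $u_k=\lambda+X_kw_k$, both sides equal
\[
\mat{u_ku_{k+1}-\lambda W_k/X_{k+1}}{u_{k+1}w_k}{X_{k+1}u_k}{X_{k+1}w_k}.
\]

\medskip\noindent{\it Formula (\ref{a1}).} Repeated use of (\ref{LM}) shows that $T$ acts on $F^{\rm tr}$ as $M(X_N,r)\check L(W_{N-1})\cdots\check L(W_1)$. Since $-\pa_r$ acts as $X_N$, the operator
\[
\check L^+_b=\mat{\nu-b-r\pa_r}{r}{-\pa_r}{1}
\]
acts as $M(X_N,r)$. This proves (\ref{a1}).

\medskip\noindent{\it Formula (\ref{a2}).} Write $X=X_{N-1}$, $W=W_{N-1}$ and $u=\lambda+X/W$. By (\ref{LM}), $T_\circ L_b^-$ acts on $P_b$ as $M(X,1/W)\check L(W_{N-2})\cdots\check L(W_1)$. On $P_b$, we have $-\pa_r\to W+\tau$ and $-\pa_\tau\to r$. It therefore suffices to check that
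\begin{multline*}
\mat{\nu+c-r(W+\tau)}{r}{W+\tau}{-1}\mat{u}{1/W}{X}{1}\\
=\mat{\nu+c-r\tau}{r(b+c-r\tau)}{\tau}{\lambda+r\tau}\mat{u-Wr}{1/W}{W}{0}.
\end{multline*}
Both sides equal
\[
\mat{(\nu+c-r\tau)u-\lambda rW}{(\nu+c-r\tau)/W}{\tau u+\lambda W}{\tau/W}.
\]

\medskip\noindent{\it Formulas (\ref{a3}) and (\ref{a4}).} The entrywise transpose of $\check L(W_k)$ with respect to $\dW$ is $L(W_k)$, so only $S_{b,c}$ needs attention. Put $\beta=b+c$ and $\ell_\beta=-\tau\pa_\tau^2-\beta\pa_\tau$.

For the weight $\tau^{\beta-1}$ with $\beta>0$, the operator $\ell_\beta$ is symmetric, and the transpose of $\tau\pa_\tau$ is $-\tau\pa_\tau-\beta$. The boundary terms contain $\tau^\beta$ and vanish. So the entrywise transpose of $S_{b,c}$ is
\[
\mat{\nu-b-\tau\pa_\tau}{\ell_\beta}{\tau}{\nu+c+\tau\pa_\tau}=\check S_{c,b},
\]
which gives (\ref{a3}).

For the weight $1$, the transpose of $\tau\pa_\tau$ is $-\tau\pa_\tau-1$, and
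\[
\int_0^\infty(\ell_\beta\phi)\,\chi\,d\tau=\int_0^\infty\phi\,(\ell_{2-\beta}\chi)\,d\tau+(\beta-1)\phi(0)\chi(0).
\]
If $\phi(0)=0$, the entrywise transpose of $S_{b,c}$ is therefore $\check S_{1-b,1-c}$. This gives (\ref{a4}).

\medskip\noindent{\it Formula (\ref{a6}).} On $P_b$, the column $(-\pa_s,1)^t$ acts as $(w_1,1)^t$. At $\nu=b$, the numerical matrices satisfy
\[
L(X_{k+1})\binom{w_k}{1}=\frac{X_{k+1}}{W_k}\binom{w_{k+1}}{1},\qquad
(W_{N-1}+\tau,\,-1)\binom{w_{N-1}}{1}=\frac{\tau}{W_{N-1}} .
\]
The product of these factors is $\tau X_2\cdots X_{N-1}/(W_1\cdots W_{N-1})$, which is (\ref{a6}).

\end{document}
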